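# Asymptotically almost all finite lattices are simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the algebraic properties of a lattice chosen uniformly among all lattices with $n$ elements. We prove that such a lattice is almost always simple, and even order-polynomially complete: each of its monotone operations is a lattice polynomial. For both properties the proportion of exceptions is $2^{-\Theta(\sqrt n)}$, whether lattices are counted on a fixed set or up to isomorphism. We also show that in almost every lattice all proper sublattices have $O(\sqrt n\log n)$ elements.

## 1. Introduction

Random finite algebras have been well understood since the work of Murskiĭ [10]. If a finite signature contains an operation of arity at least two, then almost every finite algebra of that signature is simple, and every operation on it is a polynomial. Freese [1] showed that such probabilities do not change when algebras are counted up to isomorphism. These results depend on the independence of the entries of a random operation table, which is lost once identities are imposed.

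We ask the same questions for lattices. Is a random finite lattice simple? Which operations on it are polynomials? Lattice polynomials are monotone, so the most one can expect is that every monotone operation is a polynomial. A lattice with this property is called *order-polynomially complete*, and it is necessarily simple. We know of no earlier proof that even a positive proportion of the finite lattices are simple.

We show that almost all finite lattices are order-polynomially complete. Among the lattices with $n$ elements, both the non-simple ones and those that are not order-polynomially complete have proportion $2^{-\Theta(\sqrt n)}$ (Main Theorems 6.7 and 7.2). On the way we prove that a random lattice has no proper sublattice with more than $O(\sqrt n\log n)$ elements, and that it is generated by $O(\log n)$ elements (Theorem 6.2 and Corollary 6.3).

No asymptotic formula for the number of lattices is available, so we argue by comparison, at two scales. First, the cover graph of a random lattice has a dense core, which behaves like a random bipartite graph without 4-cycles. This excludes obstructions that involve many elements. Second, one more element multiplies the number of lattices by $2^{\Omega(\sqrt n)}$ (Theorem 5.5). This excludes obstructions that involve few elements, because a lattice with such an obstruction can be coded by a smaller lattice and a short word.

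The number of lattices with $n$ elements is $2^{\Theta(n^{3/2})}$. The lower bound is due to Klotz and Lucht [7]. The upper bound is due to Kleitman and Winston [5], whose proof already uses the connection with bipartite graphs without 4-cycles. Their counting technique for graphs without 4-cycles [6] is one of our main tools. Yang [13] has recently found the sharp exponent for the number of such graphs, but we do not need his theorem. On the algebraic side, finite order-polynomially complete lattices were characterized by Wille [12] and Kindermann [4]. The earlier result closest to ours is that of Goldstern [2]: the countably infinite lattice that is typical in the sense of Baire category is simple, and its monotone functions can be interpolated by polynomials. His argument uses amalgamation and gives no information on proportions of finite lattices.

Section 2 contains the algebraic background, and Section 3 the tools for counting graphs. Section 4 fixes our notions of density and shows that two classes of graphs are very small. In Section 5 we study the core and the growth of the number of lattices. Section 6 gives the coding arguments and ends with the main theorem. Section 7 transfers it to isomorphism types, and Section 8 lists open questions and consequences.

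## 2. Lattices and polynomials

### 2.1. Lattices

All lattices are finite, with least element $0$ and greatest element $1$. The *size* of a lattice is its number of elements. We put ${\downarrow}x=\{y:y\le x\}$ and ${\uparrow}x=\{y:y\ge x\}$. We write $x\prec y$, and call this pair a *cover*, if $x<y$ and no element lies strictly between them. We use the following observation throughout.

**Observation 2.1.** *An element is the join of any two of its lower covers, and the meet of any two of its upper covers. In particular, two distinct elements have at most one common upper cover and at most one common lower cover.*

A lattice is *simple* if it has exactly two congruences. A *polynomial* is an operation built from variables and constants by means of $\vee$ and $\wedge$.

### 2.2. Regressions

**Definition 2.2.** A *regression* of $L$ is a map $f:L\to L$ such that $f(x\vee y)=f(x)\vee f(y)$ and $f(x)\le x$ for all $x,y$. The identity and the constant $0$ are the *trivial* regressions. The *adjoint* of $f$ is the map $g(y)=\bigvee\{x:f(x)\le y\}$.

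The adjoint satisfies
$$f(x)\le y\iff x\le g(y).\tag{2.1}$$
Hence $g$ preserves meets and $g(y)\ge y$. Thus $g$ is a regression of the dual lattice, with adjoint $f$. If $f$ is nontrivial, then so is $g$, and in that case $f(1)\ne0$ and $g(0)\ne1$.

The next criterion is due to Wille [12] and Kindermann [4]. We include a proof of the implications that we need.

**Proposition 2.3.** *Let $|L|\ge2$. If all regressions of $L$ are trivial, then $L$ is order-polynomially complete. If $L$ is order-polynomially complete, then it is simple.*

*Proof.* Assume that all regressions are trivial, and let $c<d$. The pairs $(p(c),p(d))$, with $p$ a unary polynomial, form a sublattice $R$ of $L^2$ that contains the diagonal. Let $f(y)$ be the least $x$ with $(x,y)\in R$, so that $f(y)\le y$. For $y'\le y$ we have $(f(y)\wedge y',y')\in R$, so $f$ is monotone. Since $R$ is closed under joins, $f$ is a regression. As $f(d)\le c<d$, it is the constant $0$. Hence some polynomial sends $c$ to $0$ and $d$ to $1$.

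Fix $a\in L$. For each $b\not\ge a$ take such a polynomial $p_b$ for the pair $a\wedge b<a$. The polynomial $\chi_a(x)=\bigwedge_b p_b(a\wedge x)$ equals $1$ on ${\uparrow}a$ and $0$ elsewhere. Every monotone $F:L^r\to L$ is then the polynomial
$$F(x_1,\dots,x_r)=\bigvee_{a\in L^r}F(a)\wedge\chi_{a_1}(x_1)\wedge\dots\wedge\chi_{a_r}(x_r).$$

For the second assertion, a congruence other than equality identifies some $c<d$. The map equal to $1$ on ${\uparrow}d$ and to $0$ elsewhere is a polynomial, so the congruence identifies $0$ with $1$. ∎

## 3. Combinatorial results

Logarithms are to base $2$. All estimates are claimed for sufficiently large values of the size parameter.

A *bigraph* is a bipartite graph without 4-cycles, given with its two sides $P$ and $Q$. Let $\Gamma_m$ be the number of bigraphs with vertex set $\{1,\dots,m\}$.

Let $X$ and $Y$ lie on opposite sides of a bigraph. We write $d_X(y)$ for the number of neighbors of $y$ in $X$, and $e(X,Y)$ for the number of edges between $X$ and $Y$. We have $\sum_{y}d_X(y)(d_X(y)-1)\le|X|^2$. The Cauchy–Schwarz inequality then gives the Kővári–Sós–Turán bounds [8]
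$$\sum_{y\in Y}\max(d_X(y)-1,0)\le|X|\sqrt{|Y|},\qquad e(X,Y)\le|X|\sqrt{|Y|}+|Y|.\tag{3.1}$$

### 3.1. Containers

A set of vertices on one side is *scattered* if no two of its members have a common neighbor. The next two lemmas are forms of the argument of Kleitman and Winston [6]; see also [11].

**Lemma 3.1.** *Let $G$ be a bigraph with at most $n$ vertices on each side, and let $d\ge\sqrt n/\log^2n$. Let $Y$ be a set of vertices on one side, all of degree at least $d$. To each scattered set $I\subseteq Y$ one can assign a "fingerprint" $F(I)\subseteq I$ and a "container" $C(I)\subseteq Y$ so that:*

1. *$|F(I)|\le\log^6n$, $\ |C(I)|\le2n/d$, and $I\subseteq F(I)\cup C(I)$;*
2. *if $F(I)\subseteq I'\subseteq I$, then $F(I')=F(I)$ and $C(I')=C(I)$. In particular, the fingerprint determines the container.*

*Proof.* Let $U\subseteq Y$ with $|U|>2n/d$. By convexity, the number of pairs in $U$ with a common neighbor is
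$$\sum_x\binom{d_U(x)}2\ge\frac{|U|^2d^2}{4n}.$$
So some $y\in U$ shares a neighbor with at least $|U|/(2\log^4n)$ other members of $U$.

Start with $U=Y$ and $F=\emptyset$. While $|U|>2n/d$, remove from $U$ the first such $y$, in a fixed order of the vertices. If $y\in I$, add it to $F$, and also remove from $U$ all vertices that share a neighbor with $y$. Let $F(I)$ and $C(I)$ be the final values of $F$ and $U$.

Each addition to $F$ multiplies $|U|$ by at most $1-1/(2\log^4n)$, and members of $I$ leave $U$ only by entering $F$. This gives (1). The procedure runs identically on $I$ and on $I'$, which gives (2). ∎

**Lemma 3.2.** *For every $\eta>0$ there is $\varepsilon\in(0,1)$ with the following property. Let $0\le d\le\varepsilon\sqrt n$. Let $G$ be a bigraph with at most $n$ vertices on each side and all degrees at least $d-1$. Then there are at most $2^{\eta\sqrt n}$ ways to obtain a bigraph by adding a vertex of degree $d$ to a given side of $G$.*

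*Proof.* If $d-1<\sqrt n/\log^2n$, there are at most $n^d=2^{o(\sqrt n)}$ ways. Otherwise apply Lemma 3.1 to the neighborhood of the new vertex, which is scattered in $G$. There are $2^{o(\sqrt n)}$ fingerprints, and each container has at most $3n/d$ vertices. So there are at most $2^{o(\sqrt n)}(3en/d^2)^d$ ways. For $d=x\sqrt n$ the logarithm of the last factor is $\sqrt n\,x\log(3e/x^2)$, and $x\log(3e/x^2)$ tends to $0$ with $x$. ∎

### 3.2. The growth of $\Gamma_m$

**Lemma 3.3.** *There is a constant $\gamma>0$ such that*
$$\Gamma_{n-k}\le2^{-\gamma k\sqrt n}\,\Gamma_n\quad(0\le k\le n),\qquad\Gamma_{m+1}\le n^{O(\sqrt n)}\,\Gamma_m\quad(0\le m\le2n).$$

*Proof.* By (3.1), a bigraph with $m+1$ vertices has a vertex of degree $O(\sqrt n)$. Deleting it proves the second inequality.

For the first, let $m$ be large and choose a prime $q$ with $\sqrt{m/8}\le q\le\sqrt{m/2}$. The points and the non-vertical lines of $\mathbb F_q^2$ form a bigraph with $2q^2$ vertices and $q^3$ edges. Its subgraphs show that $\Gamma_m\ge2^{m^{3/2}/23}$.

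Let $\varepsilon_0$ be given by Lemma 3.2 for $\eta=1/30$. A bigraph of maximum degree at most $\varepsilon_0\sqrt m$ can be dismantled by repeatedly deleting a vertex of minimum degree. Reversing this process, we see that there are at most $m^{O(m)}2^{m^{3/2}/30}\le\Gamma_m/2$ such bigraphs.

In each of the remaining bigraphs, choose a vertex of degree greater than $\varepsilon_0\sqrt m$. Transfer an arbitrary subset of its edges to a new vertex on the same side. The result is a bigraph, and together with the chosen vertex it determines the original bigraph and the subset. Hence $\Gamma_{m+1}\ge2^{\varepsilon_0\sqrt m}\,\Gamma_m/(2m)$. Iteration proves the claim for $k\le n/2$. For larger $k$, use the monotonicity of $\Gamma_m$ and decrease $\gamma$. ∎

## 4. Densities

### 4.1. Notation

Let $\ell_n$ be the number of lattice orders on a fixed set of $n$ elements. Until Section 7, proportions of lattices refer to this labeled count.

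- A class of lattices is *rare* if its proportion in size $n$ is at most $2^{-c\sqrt n}$ for some $c>0$.
- An isomorphism-closed class of bigraphs is *negligible* if, for every constant $C$ and all large $m$, it has at most $m^{-Cm}\Gamma_m$ members on $\{1,\dots,m\}$.

We need the second, much stronger notion because the passage from bigraphs to lattices will cost a factor $n^{O(n)}$.

### 4.2. Separable bigraphs

A bigraph with $m$ vertices is *$\delta$-separable* if there are partitions $P=P_1\cup P_2$ and $Q=Q_1\cup Q_2$ with
$$|P_1|\ge\delta m,\qquad|Q_2|\ge\delta m,\qquad e(P_1,Q_2)+e(P_2,Q_1)\le m.$$
This notion is symmetric in the two sides.

**Lemma 4.1.** *For each $\delta>0$, the class of $\delta$-separable bigraphs is negligible.*

*Proof.* We use the switching method (see, for example, [9]). Fix the four parts and a positive integer $t$. Call an edge between $P_1$ and $Q_2$ a *cross edge*. Let $\mathcal N_j$ be the set of bigraphs with these parts that have no edge between $P_2$ and $Q_1$, exactly $j$ cross edges, and at most $t$ cross edges at each vertex. We prove that
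$$|\mathcal N_{j+1}|\ge\sqrt m\,|\mathcal N_j|\qquad(0\le j<\delta tm/2).\tag{4.1}$$
This gives $|\mathcal N_0|\le m^{-\delta tm/4}\Gamma_m$. A separable bigraph is determined by its parts, a member of $\mathcal N_0$, and at most $m$ further edges. So the proportion of separable bigraphs is at most $4^m(m^2+1)^m\,m^{-\delta tm/4}$. Since $t$ is arbitrary, the lemma follows.

*Bad vertices.* Let $G\in\mathcal N_j$, and let $G_i$ be its subgraph induced on $P_i\cup Q_i$. A vertex of $P_1\cup Q_2$ is *eligible* if it has degree at most $\sqrt m\log m$ and lies on fewer than $t$ cross edges. As $G$ has at most $2m^{3/2}$ edges, each of $P_1$ and $Q_2$ contains at least $\delta m/3$ eligible vertices.

Let $p\in P_1$ be eligible. Classify the vertices of $Q_1$ by their degree in $G_1-p$:

- *short*, if the degree is less than $\sqrt m/\log^2m$;
- *long*, if it is greater than $m/\log^7m$;
- *medium*, otherwise.

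Apply Lemma 3.1 in $G_1-p$, with $Y$ the set of medium vertices and $I$ the set of medium neighbors of $p$. Let $F_p$ be the fingerprint, and let $C_p$ consist of the container and all long vertices. Then $|C_p|\le3\sqrt m\log^7m$. By (3.1), at most $4m\log^7m$ edges meet $C_p$.

Call $p'\in P_1\setminus\{p\}$ *bad for $p$* if it is adjacent to a short neighbor of $p$, or to a member of $F_p$, or to more than $\log^8m$ members of $C_p$. These three cases account for at most $m/\log m$, $m/\log m$ and $4m/\log m$ vertices respectively. For eligible $q\in Q_2$, make the symmetric definitions in $G_2$.

A pair $(p,q)\in P_1\times Q_2$ of eligible vertices is *admissible* if:

- no path of one or three cross edges joins $p$ to $q$;
- no cross neighbor of $q$ is bad for $p$;
- no cross neighbor of $p$ is bad for $q$.

These conditions exclude $O(m^2/\log m)$ pairs. So there are at least $\delta^2m^2/10$ admissible pairs.

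*The switching.* Let $(p,q)$ be admissible. For each cross neighbor $p'$ of $q$ that has a common neighbor $y$ with $p$ in $G_1$, delete the edge $py$. Make the symmetric deletions at $q$ in $G_2$. Then add the edge $pq$.

Any path $p,y,p',q$ of $G$ either consists of cross edges, or has $y\in Q_1$ and $p'\in P_1$, or has $y\in Q_2$ and $p'\in P_2$. Paths of the first kind are excluded by admissibility, and the others have been destroyed. So the new graph $G'$ belongs to $\mathcal N_{j+1}$.

*Reversing the switching.* Suppose that $py$ was deleted because of $p'$. Since $p'$ is not bad for $p$, the vertex $y$ is neither short nor in $F_p$, and hence $y\in C_p$. The graph $G_1-p$ has not changed. By Lemma 3.1(2), the set $C_p$ can therefore be computed from $G'$ and $p$.

Given $G'$ and the edge $pq$, each of the fewer than $t$ other cross neighbors of $q$ thus leaves at most $1+\log^8m$ possibilities for the corresponding deletion. The same holds on the other side. There are at most $tm$ choices of $pq$, so
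$$|\mathcal N_j|\,\delta^2m^2/10\le|\mathcal N_{j+1}|\;tm\,(1+\log^8m)^{2t}.$$
This proves (4.1). ∎

### 4.3. Dependent bigraphs

Let $K$ be a positive integer. A bigraph with $m$ vertices is *$K$-dependent* if the following holds, possibly after exchanging its sides. There are a set $X\subseteq P$ with $|X|\ge m^{0.6}$, pairwise disjoint sets $P_x\subseteq P\setminus X$ for $x\in X$, and sets $Q_y\subseteq Q$ for $y\in Q$. All $P_x$ and $Q_y$ have at most $K$ elements, and for each $x\in X$:

- (D1) $x$ has at least $m^{0.45}$ neighbors $y$, and their sets $Q_y$ are pairwise disjoint;
- (D2) for all but at most $m^{0.4}$ of the neighbors $y$ of $x$, there is an edge between $P_x$ and $Q_y$.

**Lemma 4.2.** *For each $K$, the class of $K$-dependent bigraphs is negligible.*

*Proof.* There are $m^{O(m)}$ choices for the sides and the sets $X$, $P_x$, $Q_y$. Fix one, and fix edges at $X$ for which (D1) holds. Choose a bigraph uniformly subject to these data.

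The boxes $P_x\times Q_y$, for $x\in X$ and $y$ adjacent to $x$, are pairwise disjoint and involve no vertex of $X$. Their number $N$ is at least $|X|m^{0.45}\ge m^{1.05}$. Deleting an edge from a bigraph leaves a bigraph. So each pair in a box is a non-edge with probability at least $1/2$, even conditionally on the status of any other pairs.

The number of boxes without an edge therefore stochastically dominates a binomial variable with parameters $N$ and $2^{-K^2}$. Condition (D2) requires this number to be at most $Nm^{-0.05}$. By Chernoff's inequality this has probability $\exp(-\Omega(m^{1.05}))$. ∎

## 5. Proofs using the core

Let $\gamma$ be as in Lemma 3.3, and let $\varepsilon$ be given by Lemma 3.2 for $\eta=\gamma/4$. For lattices of size $n$ put
$$D=\lceil\varepsilon\sqrt n\rceil,\qquad h=\lceil2n/D\rceil,\qquad K=\lceil3/\varepsilon^2\rceil.$$
Thus $K$ is an absolute constant, $h=O(\sqrt n)$, and
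$$K(D-1)-K^2\ge h.\tag{5.1}$$

### 5.1. The core of a lattice

The *cover graph* of $L$ has two vertices $x^+$ and $x^-$ for each $x\in L$, and an edge $x^+y^-$ for each cover $x\prec y$. It is a bigraph. Delete vertices of minimum degree, one at a time, as long as the minimum degree is less than $D$. What remains is the largest subgraph of minimum degree at least $D$. We call it the *core*.

An element $x$ is a *point* if $x^+$ is in the core, and a *line* if $x^-$ is in the core. It may be both. Let $A$ be the set of points and $B$ the set of lines, and let $Z=L\setminus(A\cup B)$. Every point is covered by at least $D$ lines, and every line covers at least $D$ points. Duality exchanges points and lines. We write $xy$ for the edge $x^+y^-$ of the core.

**Lemma 5.1.** *If a set $S\subseteq L$ is closed under joins and contains $h$ points, then it contains at least $D^2/4$ lines. The dual statement also holds.*

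*Proof.* Let $X$ be a set of $h$ points of $S$. Then
$$\sum_{y\in B}\max(d_X(y)-1,0)\ge hD-n\ge hD/2.$$
A line that contributes to this sum is the join of two members of $X$, so it lies in $S$. By (3.1), $hD/2\le h\sqrt{|B\cap S|}$. ∎

A cover $x\prec y$ is *exceptional* if $x$ is a line or $y$ is a point.

**Lemma 5.2.** *A lattice of size $n$ has $O(n)$ exceptional covers, and $|A\cap B|=O(\sqrt n)$.*

*Proof.* By duality it suffices to count the covers $x\prec y$ in which $x$ is a line. Those in which $y$ covers at most $K$ lines number at most $Kn$.

In the other covers, $y$ covers $K$ lines $b_1,\dots,b_K$ different from $x$. Each $b_i$ has at most one lower cover in ${\downarrow}x$, and two of the $b_i$ share at most one lower cover. By (5.1), the set ${\downarrow}y\setminus{\downarrow}x$ contains $h$ points. This set is closed under joins, so it has at least $D^2/4$ elements by Lemma 5.1. For fixed $x$, the sets ${\downarrow}y\setminus{\downarrow}x$ with $y\succ x$ are pairwise disjoint. Hence each $x$ occurs in at most $4/\varepsilon^2$ such covers.

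Finally, each element of $A\cap B$ is the lower end of at least $D$ exceptional covers. ∎

### 5.2. The core of a random lattice

**Notation.** Let $C_1$ be a large constant. We denote by $\mathcal A$ the class of lattices for which, with $n=|L|$:

1. $|Z|\le C_1\sqrt n\log n$;
2. the core is not $(\varepsilon^2/8)$-separable;
3. the core is not $K$-dependent.

This class is closed under duality.

**Theorem 5.3.** *If $C_1$ is large enough, the proportion of lattices of size $n$ outside $\mathcal A$ is at most $n^{-2n}$.*

*Proof.* Fix the sets $A$ and $B$, and put $k=|Z|$ and $m=|A|+|B|$. By Lemma 5.2 we may assume that $m=n-k+O(\sqrt n)$.

We first count the lattices with a given core. Record the exceptional covers, the order in which vertices were deleted from the cover graph, and their degrees at the time of deletion. There are $n^{O(n)}$ such records. Now restore the deleted vertices in reverse order.

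If $x^+$ was deleted and $x\notin Z$, then $x$ is a line. All edges at $x^+$ are then exceptional, and so are known. The same holds dually for $x^-$. Each of the other $2k$ vertices had minimum degree, less than $\varepsilon\sqrt n$, when it was deleted, so Lemma 3.2 applies to it. Hence at most $n^{O(n)}2^{\gamma k\sqrt n/2}$ lattices have the given core.

Next we count the cores. Adding a least and a greatest element to a bigraph, ordered from $P$ to $Q$, produces a lattice. So $\Gamma_{n-2}\le2^n\ell_n$. By Lemma 3.3, the number of cores is at most
$$\Gamma_m\le n^{O(n)}\,\Gamma_{n-k}\le n^{O(n)}\,2^{-\gamma k\sqrt n}\,\Gamma_n\le n^{O(n)}\,2^{-\gamma k\sqrt n}\,\ell_n.$$

Sum over $A$ and $B$. The proportion of lattices with $|Z|=k$ is at most $n^{C_0n}2^{-\gamma k\sqrt n/2}$ for some constant $C_0$. With $C_1=2(C_0+3)/\gamma$, condition (1) fails for a proportion at most $n\cdot n^{-3n}$.

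When (1) holds we have $m\ge n/2$. If (2) or (3) fails, then by Lemmas 4.1 and 4.2 the bound on the number of cores can be multiplied by $n^{-Cn}$, for any constant $C$. The theorem follows. ∎

We fix such a $C_1$ and put
$$\rho=2h+C_1\sqrt n\log n=O(\sqrt n\log n).$$

**Lemma 5.4.** *Let $L\in\mathcal A$, and let $u$ and $v$ be the meet and the join of $A\cup B$.*

1. *The core has at least $Dn/3$ edges, and $u<x<v$ for all $x\in A\cup B$.*
2. *A sublattice that does not contain $A\cup B$ has fewer than $h$ points and fewer than $h$ lines. Hence it has at most $\rho$ elements.*
3. *If $x\not\ge v$, then (2) applies to ${\downarrow}x$, and ${\downarrow}x$ contains fewer than $K$ lines. If $x\not\le u$, then (2) applies to ${\uparrow}x$, and ${\uparrow}x$ contains fewer than $K$ points.*

*Proof.* (1) One of $A$ and $B$ has at least $n/3$ elements, which gives the number of edges. Every point shares an upper cover with another point, and the two are incomparable. The dual holds for lines. So $u,v\notin A\cup B$.

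(2) Suppose that such a sublattice $S$ has $h$ points or $h$ lines. By one or two applications of Lemma 5.1, it has at least $D^2/4$ points. Let $P_1$ and $Q_1$ be the points and the lines in $S$, and let $P_2$ and $Q_2$ be the others.

An element outside $S$ has at most one lower cover and at most one upper cover in $S$. So $e(P_1,Q_2)+e(P_2,Q_1)\le m$, where $m\le2n$ is the number of vertices of the core. For the same reason, the nonempty bigraph induced on $P_2\cup Q_2$ has minimum degree at least $D-1$. Having no 4-cycle, it satisfies $|Q_2|\ge(D-1)(D-2)$. Thus the core is $(\varepsilon^2/8)$-separable, a contradiction.

(3) By (5.1), any $K$ lines together cover at least $h$ points. Apply (2) and duality. ∎

### 5.3. The growth of $\ell_n$

**Theorem 5.5.** *There is a constant $c>0$ such that $\ell_{n+1}\ge2^{c\sqrt n}\,\ell_n$.*

*Proof.* By Theorem 5.3, it is enough to extend each $L\in\mathcal A$ by one element in $2^{\Omega(\sqrt n)}$ ways. Let $u$ and $v$ be as in Lemma 5.4. Call an upper cover $a$ of $u$ *clean* if ${\downarrow}a=\{a\}\cup{\downarrow}u$. We shall find $\Omega(\sqrt n)$ clean elements whose pairwise joins all coincide.

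*Step 1: good edges.* For each point $x$ choose $a(x)$ with $u\prec a(x)\le x$. By Lemma 5.4(3), each value is taken fewer than $K$ times.

If $a(x)$ is not clean, then $a(x)=z\vee u$ for some $z<a(x)$ with $z\not\le u$. Such a $z$ lies outside $[u,v]$, so it belongs to $Z$. Hence there are at most $K|Z|$ such points $x$. By (3.1) they lie on $O(n\log n)$ edges.

For $u<w<v$ put $X_w=\{x\in A:a(x)\le w\}$ and $Y_w=B\cap{\uparrow}w$. Lemma 5.4 gives
$$|X_w|\le K\rho,\qquad|Y_w|<h,\qquad\sum_{w\in A}|X_w|\le Kn.$$
Call such a $w$ *heavy* if $w\in Z$, or if $w$ is a point with $|X_w|>10K^2$. If $xy$ is an edge of the core and $w\in[a(x),y]$, then $x\in X_w$ and $y\in Y_w$. By (3.1), the number of edges for which $[a(x),y]$ contains a heavy element is at most
$$\sum_{w\text{ heavy}}\big(|X_w|\sqrt h+h\big)\le(K\rho|Z|+Kn)\sqrt h+\Big(|Z|+\frac n{10K}\Big)h\le\frac{Dn}{10}+o(n^{3/2}).$$
The last step uses $h\le KD$.

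Call an edge $xy$ of the core *good* if $a(x)$ is clean and $[a(x),y]$ contains no heavy element. There are at least $Dn/5$ good edges, so some line $y$ lies on at least $D/5$ of them. These edges yield at least $D/(5K)$ distinct clean elements $a$ for which $[a,y]$ consists of lines and of points that are not heavy.

*Step 2: equal joins.* There are fewer than $K$ lines below $y$. By keeping a fraction at least $2^{-K}$ of our elements, we may assume that the set $J=B\cap[a,y]$ is the same for all of them.

For each $a$, there are at most $10K^3$ other elements $a'$ of our family such that $a\vee a'$ is a point. Indeed, this join is one of the fewer than $K$ points above $a$, and it is not heavy. A greedy choice now gives a set $S$ of $\Omega(\sqrt n)$ clean elements whose pairwise joins are lines. Each such join belongs to $J$ and lies below every member of $J$. So all these joins are equal to one element $s$.

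*Step 3: the extensions.* For $T\subseteq S$, add a new element $z$ to $L$. Declare that the elements above $z$ are those of ${\uparrow}s$, and that the elements below $z$ are those of $T\cup{\downarrow}u$. The latter set is a down-set, because the members of $T$ are clean. So we obtain an order with a greatest element.

Meets of old elements remain meets. If $x\ge s$, then $x\wedge z=z$. If $x\not\ge s$, then $x$ lies above at most one member of $T$. The meet of $x$ and $z$ is that member if it exists, and $x\wedge u$ otherwise. Hence the new order is a lattice. Distinct pairs $(L,T)$ give distinct labeled lattices. ∎

**Corollary 5.6.** *For every constant $C$,*
$$\sum_{1\le k\le n^{0.95}}n^{Ck^{3/2}}\,\ell_{n-k}\le2^{-\Omega(\sqrt n)}\,\ell_n.$$

*Proof.* In this range $\ell_{n-k}\le2^{-ck\sqrt{n/2}}\,\ell_n$, while $k^{3/2}\log n=o(k\sqrt n)$ uniformly in $k$. ∎

## 6. Proofs using coding

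We now pass from $\mathcal A$ to smaller classes $\mathcal B\supseteq\mathcal C$. At each step, a discarded lattice is coded by a lattice of size $n-k$, with $1\le k\le n^{0.95}$, and by additional data that take $n^{O(k^{3/2})}$ values. Corollary 5.6 then shows that the discarded lattices are rare.

### 6.1. A random lattice has only small sublattices

**Lemma 6.1.** *For $1\le k<n$, the number of pairs $(L,S)$, with $L$ a lattice of size $n$ and $S$ a sublattice of size $n-k$, is at most $n^{O(k^{3/2})}\ell_{n-k}$.*

*Proof.* The pair is determined by the set $L\setminus S$, the lattice $S$, and the covers with an end outside $S$. An element outside $S$ has at most one upper cover and one lower cover in $S$. By (3.1), at most $k^{3/2}+k$ covers have both ends outside $S$. So at most $4k^{3/2}$ covers need to be listed. ∎

**Notation.** We denote by $\mathcal B$ the class of lattices in $\mathcal A$ that are generated by $A\cup B$. It is closed under duality.

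**Theorem 6.2.** *The lattices outside $\mathcal B$ are rare. In a lattice of $\mathcal B$ we have $u=0$ and $v=1$, and every proper sublattice has at most $\rho=O(\sqrt n\log n)$ elements.*

*Proof.* A lattice in $\mathcal A\setminus\mathcal B$ has a proper sublattice that omits at most $|Z|\le n^{0.95}$ elements. So the first assertion follows from Theorem 5.3, Lemma 6.1 and Corollary 5.6. For $L\in\mathcal B$, the sublattice $[u,v]$ contains $A\cup B$, so it equals $L$. The last assertion is Lemma 5.4(2). ∎

**Corollary 6.3.** *Every lattice of size $n$ in $\mathcal B$ is generated by $O(\log n)$ elements.*

*Proof.* Let $S$ be a proper sublattice that meets $A\cup B$. By duality assume that $s=|A\cap S|\ge|B\cap S|$. Since $s<h$, the bound (3.1) shows that at least $sD/2$ edges join $A\cap S$ to lines outside $S$. These lines are distinct, and each of them covers at least $D-1$ points outside $S$.

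So some point $x\notin S$ is covered by at least $sD(D-1)/(2n)\ge\varepsilon^2s/3$ of these lines. They all belong to the sublattice generated by $S$ and $x$. Thus one more generator multiplies $|A\cap S|+|B\cap S|$ by at least $1+\varepsilon^2/6$. Start from a single point and iterate. ∎

### 6.2. A nontrivial regression moves few elements

**Lemma 6.4.** *Let $L\in\mathcal B$, and let $f$ be a nontrivial regression of $L$ with adjoint $g$. Then each of $f$ and $g$ moves $O(n^{0.9})$ elements.*

*Proof.* Lemma 5.4(3) now applies to ${\downarrow}x$ for every $x\ne1$, and to ${\uparrow}x$ for every $x\ne0$.

Let $W$ consist of $Z$ and of all lines $b$ such that $b\le x$ for some point $x$. Such a line lies below at least $D$ lines, whereas every line lies above fewer than $K$ lines. Hence
$$|W|\le|Z|+Kn/D=O(\sqrt n\log n).$$
Let $T=\{y:g(y)=1\}$. By (2.1) we have $T={\uparrow}f(1)$, so $|T|\le\rho$.

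We claim that $g$ moves fewer than $n^{0.9}$ points. To prove this, we show that almost every edge $xy$ of the core forces an edge of the core inside $[g(x),g(y)]$. If many points were moved, these forced edges would make the core $K$-dependent.

*Step 1: discarding edges.* For $w\notin\{0,1\}$ put
$$X_w=\{x\in A:g(x)\le w\},\qquad Y_w=\{y\in B\setminus T:w\le g(y)\}.$$
Since $x\le g(x)$, we have $|X_w|<h$ and $\sum_{w\in A}|X_w|\le Kn$. Each $y\in Y_w$ is a line below some element of ${\uparrow}w\setminus\{1\}$, so $|Y_w|\le K\rho$.

In this proof, call $w\notin\{0,1\}$ *heavy* if $w\in W$, or if $w$ is a point with $|X_w|>n^{1/4}$. There are $O(n^{3/4})$ heavy elements, and the sum of $|X_w|$ over them is $O(n\log n)$.

Discard an edge $xy$ of the core in each of the following cases.

- $y\in W\cup T$. By (3.1) there are $O(n\log n)$ such edges.
- $y\notin T$ and $g(x)$ is a line. For each $x$, fewer than $K$ such edges have $y\le g(x)$. If $y\not\le g(x)$, then $g(x)$ is one of the fewer than $K$ lines below $g(y)$, and $x$ is the only lower cover of $y$ below $g(x)$. So there are at most $2Kn$ such edges.
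- $y\notin T$ and $[g(x),g(y)]$ contains a heavy element $w$. Then $x\in X_w$ and $y\in Y_w$. By (3.1) the number of such edges is at most
$$\sum_{w\text{ heavy}}\big(|X_w|\sqrt{K\rho}+K\rho\big)\le n^{5/4+o(1)}.$$

In total, at most $n^{5/4+o(1)}$ edges are discarded.

*Step 2: the forced edges.* For a point $x$, let $P_x$ be the set of points in ${\uparrow}g(x)$ that are not heavy. For a line $y$, let $Q_y=(B\setminus W)\cap{\downarrow}g(y)$ if $y\notin T$, and let $Q_y=\emptyset$ otherwise. All these sets have fewer than $K$ elements.

Let $xy$ be an edge that was not discarded. Then $0<g(x)\le g(y)<1$, and the interval $[g(x),g(y)]$ has no heavy element. In particular it avoids $W$, and so it consists of points and lines. Its bottom $g(x)$ is not a line, so it is a point. Its top $g(y)$ is not a point, because $y\notin W$.

A maximal chain of this interval therefore contains a cover $x'\prec y'$ in which $x'$ is a point and $y'$ is not. Then $y'$ is a line, and $x'y'$ is an edge of the core between $P_x$ and $Q_y$.

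*Step 3: dependence.* Suppose that $g$ moves at least $n^{0.9}$ points. By Step 1, at least $n^{0.9}/2$ of them lie on at most $n^{0.38}$ discarded edges. Let $X'$ be the set of these points.

Each $x\in X'$ lies on an edge that was not discarded, so $g(x)$ is a point. If $y_1$ and $y_2$ are distinct lines covering $x$, then
$$g(y_1)\wedge g(y_2)=g(y_1\wedge y_2)=g(x).$$
All lines below the point $g(x)$ belong to $W$. Hence $Q_{y_1}\cap Q_{y_2}=\emptyset$. Moreover $x\notin P_x$, because $g(x)>x$.

A point that is not heavy belongs to at most $n^{1/4}$ of the sets $P_x$. So each set $\{x\}\cup P_x$, with $x\in X'$, meets $O(n^{1/4})$ others. We can therefore choose $X\subseteq X'$ with $|X|=\Omega(n^{0.65})$ so that these sets are pairwise disjoint for $x\in X$.

The core has $m$ vertices, where $n/2\le m\le2n$. Thus $|X|\ge m^{0.6}$, $D\ge m^{0.45}$ and $n^{0.38}\le m^{0.4}$. Condition (D1) has just been checked, and (D2) holds by Step 2. The core is $K$-dependent, contrary to $L\in\mathcal A$. This proves the claim.

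*Step 4: conclusion.* By the dual of the claim, $f$ moves fewer than $n^{0.9}$ lines.

Let $x$ be a point moved by $f$. If $f(x)=0$, then $x\le g(0)\ne1$, and there are fewer than $h$ such points. Otherwise $w=f(x)$ satisfies $0<w<x\le g(w)$. Then $w$ either belongs to $W$ or is a point moved by $g$. Each such $w$ lies below fewer than $K$ points.

Altogether $f$ moves at most
$$n^{0.9}+h+K(|W|+n^{0.9})+|Z|=O(n^{0.9})$$
elements. The bound for $g$ is dual. ∎

### 6.3. A random lattice has no nontrivial regression

**Notation.** We denote by $\mathcal C$ the class of lattices in $\mathcal B$ all of whose regressions are trivial.

**Theorem 6.5.** *The lattices outside $\mathcal C$ are rare.*

*Proof.* Let $L\in\mathcal B$ have a nontrivial regression $f$ with adjoint $g$. Let $N$ and $N'$ be the sets of elements moved by $f$ and by $g$ respectively. Passing to the dual lattice if necessary, which costs a factor $2$ in the count, we may assume that $|N'|\le|N|$. Put $k=|N|$. By Lemma 6.4, $1\le k\le n^{0.95}$.

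The set $L_0=L\setminus N$ contains $0$ and is closed under joins. So it is a lattice in the induced order, though it need not be a sublattice. For $x\in L$, let $f^*(x)\in L_0$ be the eventual value of the decreasing sequence $x,f(x),f(f(x)),\dots$

We code $L$ by the lattice $L_0$ together with:

- the sets $N$ and $N'$;
- the values of $f^*$ on $N$;
- the covers $x\prec y$ with $x\in N$ and $y\in N'$, of which there are at most $2k^{3/2}$ by (3.1).

These data take $n^{O(k^{3/2})}$ values. We check that they determine $L$.

If $x\notin N$, then $x\le y$ is equivalent to $x\le f^*(y)$, which is a relation in $L_0$. If $y\notin N'$, then repeated use of (2.1) shows that $x\le y$ is equivalent to $f^*(x)\le y$. This reduces to the previous case. So the code determines whether $x\le y$, unless $x\in N$ and $y\in N'$.

Every cover of $L$ is either among the relations so determined or among the listed covers. The order of $L$ is the transitive closure of all these pairs. Corollary 5.6 and Theorem 6.2 finish the proof. ∎

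### 6.4. The proportion of simple lattices

To show that our upper bound has the right order, we need a converse of Theorem 5.5.

**Proposition 6.6.** $\ell_n\le2^{O(\sqrt n)}\,\ell_{n-1}$.

*Proof.* By Theorem 6.2 it suffices to count the lattices $L\in\mathcal B$. The core has minimum degree at least $D$, so there are at least $D(D-1)$ points. Each point lies above an atom, and each atom lies below fewer than $K$ points. Hence there are $\Omega(n)$ atoms. By (3.1), there are $O(n\log n)$ covers from atoms to elements of $Z$. So some atom $a$ has only $O(\log n)$ upper covers that are not lines.

The ordered set $L\setminus\{a\}$ is a lattice. In its cover graph, the lines that covered $a$ form a scattered set of vertices of degree at least $D-1$. By Lemma 3.1 there are at most $2^{o(\sqrt n)}2^{2n/(D-1)}=2^{O(\sqrt n)}$ such sets. The label of $a$ and its other upper covers can be chosen in $n^{O(\log n)}$ ways. Together with $L\setminus\{a\}$, these data determine $L$. ∎

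**Main Theorem 6.7.** *There are constants $c,C>0$ such that the following holds for all large $n$. Among the lattices on a fixed set of $n$ elements, the proportion that are not simple and the proportion that are not order-polynomially complete both lie between $2^{-C\sqrt n}$ and $2^{-c\sqrt n}$.*

*Proof.* By Proposition 2.3, the lattices in $\mathcal C$ are order-polynomially complete and simple. So Theorem 6.5 gives the upper bound.

Adjoining a new greatest element to a lattice of size $n-1$ gives a lattice that maps onto the two-element lattice. It is not simple, and hence not order-polynomially complete. This produces at least $\ell_{n-1}$ exceptions, and Proposition 6.6 gives the lower bound. ∎

## 7. Lattices up to isomorphism

Counting isomorphism types amounts to giving each labeled lattice the weight $|\operatorname{Aut}L|/n!$. The next lemma shows that this weighting has little effect.

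**Lemma 7.1.** *The number of pairs $(L,\sigma)$, with $L$ a labeled lattice of size $n$ and $\sigma$ a nontrivial automorphism of $L$, is at most $2^{-\Omega(\sqrt n)}\ell_n$.*

*Proof.* By Theorem 5.3, the lattices outside $\mathcal A$ contribute at most $n!\,n^{-2n}\ell_n$ pairs.

Let $L\in\mathcal A$. The automorphism $\sigma$ preserves the core. Suppose that it moves at least $n^{0.9}$ points. Choose a set $X$ of at least a third of them with $\sigma(X)\cap X=\emptyset$. The sets $P_x=\{\sigma(x)\}$ and $Q_y=\{\sigma(y)\}$ show that the core is $K$-dependent, which is impossible. The same argument applies to lines.

So $\sigma$ moves $k\le2n^{0.9}+|Z|\le n^{0.95}$ elements. Its fixed points form a sublattice, and given this sublattice there are at most $n^k$ choices for $\sigma$. Apply Lemma 6.1 and Corollary 5.6. ∎

**Main Theorem 7.2.** *Among the isomorphism types of lattices with $n$ elements, the proportion that are not simple and the proportion that are not order-polynomially complete are both $2^{-\Theta(\sqrt n)}$. All but a proportion $2^{-\Omega(\sqrt n)}$ of the types have only proper sublattices of size $O(\sqrt n\log n)$ and are generated by $O(\log n)$ elements.*

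*Proof.* Consider an isomorphism-closed class with labeled proportion $p$ in size $n$. Its number of types is $\frac1{n!}\sum|\operatorname{Aut}L|$, where the sum runs over its labeled members. By Lemma 7.1, this number lies between $p\,\ell_n/n!$ and $(p+2^{-\Omega(\sqrt n)})\,\ell_n/n!$.

The same estimate with $p=1$ applies to the class of all lattices. So the proportion of our class among all types lies between $p/2$ and $p+2^{-\Omega(\sqrt n)}$. Now use Main Theorem 6.7, Theorem 6.2 and Corollary 6.3. ∎

## 8. Discussion

The exponent $\sqrt n$ in our theorems is the amount of information carried by one element, since $\ell_{n+1}/\ell_n=2^{\Theta(\sqrt n)}$. Wasting a single element, for instance as an extra top, already destroys simplicity. The main theorems say that no other cause of failure is cheaper, up to a constant factor in the exponent.

### 8.1. Open questions

1. If $p_n$ is the proportion of non-simple lattices of size $n$, does $(\log p_n)/\sqrt n$ converge?
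2. The ideal generated by a line has at least $D$ elements, so Theorem 6.2 is sharp up to the factor $\log n$. Can this factor be removed?
3. Is there a constant $r$ such that almost every finite lattice is generated by $r$ elements?

### 8.2. Applications

By a theorem of Jónsson [3], non-isomorphic finite subdirectly irreducible lattices generate different varieties. Simple lattices are subdirectly irreducible. So the number of varieties generated by a single lattice of size $n$ is asymptotically equal to the number of isomorphism types of such lattices.

The lattice form of Frankl's union-closed sets conjecture asks for a join-irreducible element that lies below at most half of the elements. By Theorem 6.2 it holds for almost all finite lattices, with a wide margin: every nonzero element lies below only $O(\sqrt n\log n)$ elements.

## References

[1] R. Freese, *On the two kinds of probability in algebra*. Algebra Universalis 27, pp. 70–79, 1990.

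[2] M. Goldstern, *The typical countable algebra*. arXiv:0801.1212, 2008.

[3] B. Jónsson, *Algebras whose congruence lattices are distributive*. Math. Scand. 21, pp. 110–121, 1967.

[4] M. Kindermann, *Über die Äquivalenz von Ordnungspolynomvollständigkeit und Toleranzeinfachheit endlicher Verbände*. Contributions to General Algebra (Klagenfurt, 1978), pp. 145–149, 1979.

[5] D. J. Kleitman, K. J. Winston, *The asymptotic number of lattices*. Ann. Discrete Math. 6, pp. 243–249, 1980.

[6] D. J. Kleitman, K. J. Winston, *On the number of graphs without 4-cycles*. Discrete Math. 41, pp. 167–172, 1982.

[7] W. Klotz, L. Lucht, *Endliche Verbände*. J. Reine Angew. Math. 247, pp. 58–68, 1971.

[8] T. Kővári, V. T. Sós, P. Turán, *On a problem of K. Zarankiewicz*. Colloq. Math. 3, pp. 50–57, 1954.

[9] B. D. McKay, *Asymptotics for symmetric 0-1 matrices with prescribed row sums*. Ars Combin. 19A, pp. 15–25, 1985.

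[10] V. L. Murskiĭ, *The existence of a finite basis and some other properties of "almost all" finite algebras* (in Russian). Problemy Kibernet. 30, pp. 43–56, 1975.

[11] W. Samotij, *Counting independent sets in graphs*. European J. Combin. 48, pp. 5–18, 2015.

[12] R. Wille, *Eine Charakterisierung endlicher, ordnungspolynomvollständiger Verbände*. Arch. Math. 28, pp. 557–560, 1977.

[13] T. Yang, *The number of $C_4$-free graphs*. arXiv:2610.39595, 2026.
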